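\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\BX}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{\overline{\phi}}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}

\title{\bf Sharp conditions for Poisson approximation of low-degree vertices in inhomogeneous random graphs}
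\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a Poisson sample of mean size $s$ from an arbitrary space, and join
points $x,y$ with probability $\phi(x,y)$. Suppose the mean number of
vertices of degree at most $j$ converges. Penrose proved that this number is
asymptotically Poisson if all expected degrees are comparable and $\phi$ is
bounded away from~1. We give a necessary and sufficient condition, valid for
every $\phi$, for these vertices to be close to a Poisson process. We then
determine exactly which bounds on $\phi$ and on the (large) expected degrees
guarantee a Poisson limit. For comparable degrees the optimal condition is
$(1-\sup\phi)\log s\to\infty$. If $\phi\le p<1$, the largest expected degree may
be exponential in the smallest, with optimal rate
$p^{-1}(1-p)\log(1/(1-p))$; this goes beyond the range in which the variance
must stay bounded. We also prove a conjecture of Penrose on asymptotic normality.
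\end{abstract}

\section{Introduction}

The vertices of an \emph{inhomogeneous random graph} carry random states,
such as positions, weights or community labels, and these states determine
the probabilities of the edges. Block models, random geometric graphs, random
connection models and graphs sampled from kernels or graphons
\cite{BJR,DF} are all of this kind.

We work in the setting of \cite{Pen}. Let $(\BX,\mathcal F,\mu)$ be a
probability space and let $\phi:\BX\times\BX\to[0,1]$ be measurable and
symmetric. Write $\Po_s$ for a Poisson process on $\BX$ with mean measure
$\lambda:=s\mu$, and $\cX_n$ for a sample of $n$ independent points with law
$\mu$. Given a finite configuration $\mathcal V$, the graph $G(\mathcal V,\phi)$
is obtained by joining each pair $x,y$ of its points independently with
probability $\phi(x,y)$. A vertex added to $G(\Po_s,\phi)$ at $x$ has expected
degree
\[
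d(x):=\int\phi(x,z)\,\lambda(dz).
\]

Let $D_j$ and $D_{\le j}$ be the numbers of vertices of $G(\Po_s,\phi)$ with
degree exactly $j$ and at most $j$ respectively. Such vertices prevent
$(j+1)$-connectivity, and are often the only thing that does (see
\cite{Soft} for $j=0$), so one would like to know when their number is
approximately Poisson. The main theorem of Penrose \cite[Theorem 2.1]{Pen}
says that if $\E D_{\le j}\to\alpha\in(0,\infty)$ as $s\to\infty$, then $D_j$
has a Poisson limit with mean $\alpha$, provided that for some fixed $\eps>0$
\begin{equation}\label{eq:pen}
\inf d\ge\eps\sup d\qquad\text{and}\qquad\pmax:=\sup\phi\le1-\eps .
\end{equation}
The first condition, called \emph{$\eps$-homogeneity}, excludes graphs with
hubs. The second excludes models in which nearby points are almost certain to
be joined.

Here we remove both conditions, replacing them by a criterion that is necessary
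and sufficient (Theorem \ref{th:iff}). We derive from it a test which involves
only one vertex at a time (Theorem \ref{th:ent}), and use the test to find the
exact range of bounds on $\pmax$, $\inf d$ and $\sup d$ that force a Poisson
limit when the degrees are large (Theorem \ref{th:range}). This gives the best
possible form of each half of \eqref{eq:pen} (Corollary \ref{co:sharp}).
Theorem \ref{th:clt} extends the normal limit in \cite[Theorem 2.1]{Pen} and
settles a conjecture made in that paper.

The results are stated and compared with earlier work in Section
\ref{s:results}. Sections \ref{s:general} and \ref{s:coupling} contain two
general approximation lemmas and a coupling, and the theorems are proved in
Sections \ref{s:iff}--\ref{s:clt}.

\section{Results on vertices of low degree}\label{s:results}

A \emph{model} is a choice of $(\BX,\mathcal F,\mu)$, $s$ and $\phi$. Limits are
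taken along a sequence of models, in which all of these may vary, and we omit
the index of the sequence. The integer $j\ge0$ is fixed, and $D_{\le-1}:=0$.
Point processes are random finite counting measures. Different vertices may
have the same state; sums and set operations always refer to vertices.
We write $Z_t$ for a Poisson variable with mean $t$, $\cN$ for a standard
normal variable, $d_{TV}$ for the total variation distance between the laws
of two random elements, and $u\wedge v$ for $\min(u,v)$.

Call a vertex \emph{low} if its degree is at most $j$, and let $\Xi$ be the point
process of low vertices of $G(\Po_s,\phi)$. By the Mecke formula
\cite[Chapter 4]{LP} its mean measure is
\[
\rho(dx):=q(d(x))\,\lambda(dx),\qquad\text{where}\quad q(t):=\Pr[Z_t\le j].
\]
Set $|\rho|:=\rho(\BX)=\E D_{\le j}$. Let $\Pi$ be a Poisson process with mean
measure $\rho$, and let $X$ have law $\rho/|\rho|$, so that $X$ is the state of a
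typical low vertex. Except in Theorem \ref{th:clt}, our limit theorems assume that
\begin{equation}\label{eq:mean}
\E D_{\le j}\to\alpha\in(0,\infty).
\end{equation}
The expected number of common neighbours of vertices added at $x$ and $y$ is
\[
c(x,y):=\int\phi(x,z)\phi(y,z)\,\lambda(dz).
\]
Our criterion is in terms of the two quantities
\[
\Delta:=\iint\phi(x,y)\,\rho(dx)\rho(dy),\qquad
\Gamma:=\E\sum_{x\in\Xi}\Big(1\wedge\sum_{y\in\Xi\setminus\{x\}}c(x,y)\Big).
\]
Roughly speaking, $\Delta$ measures repulsion between low vertices caused by
possible edges between them, and $\Gamma$ measures attraction caused by
their having the same potential neighbours.

\begin{theo}\label{th:iff}
In every model, $d_{TV}(\Xi,\Pi)\le2(\Delta+\Gamma)$. For every sequence of
models satisfying \eqref{eq:mean}, the following hold.
\begin{itemize}
\item[(a)] $d_{TV}(\Xi,\Pi)\to0$ if and only if $\Delta\to0$ and $\Gamma\to0$.
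\item[(b)] If $\Delta\to0$, then $D_{\le j}\tod Z_\alpha$ if and only if
$\Gamma\to0$.
\item[(c)] If $d(X)\toP\infty$, then $\Delta\to0$ and $\E D_{\le j-1}\to0$.
Hence in this case $D_j\tod Z_\alpha$ if and only if $\Gamma\to0$.
\item[(d)] If $s\to\infty$, then $G(\Po_s,\phi)$ and
$G(\cX_{\lfloor s\rfloor},\phi)$ can be coupled so that, with probability
tending to 1, they have the same low vertices with the same degrees.
\end{itemize}
\end{theo}

By part (d), all the Poisson limits below with $s\to\infty$, and all the
counterexamples with $s\to\infty$, apply equally to
$G(\cX_{\lfloor s\rfloor},\phi)$.

The hypothesis $\Delta\to0$ cannot be dropped from (b), because repulsion and
attraction can cancel. Take $j=0$ and two states, each of $\lambda$-measure
$\log2$, with $\phi=1$ between different states and $\phi=0$ otherwise. For
$n\ge1$ we have $D_0=n$ exactly when one state has $n$ vertices and the other
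has none. So $D_0$ has precisely the law of $Z_{\log2}$, although $\Gamma>0$.

Penrose \cite[Section 2]{Pen} points out the lack of a characterisation for the
random geometric graph, where $\BX=\R^k$ and $\phi(x,y)=\1\{|x-y|\le r\}$.
For this graph, with $j=0$ and any $\mu$, our criterion is explicit. At
most $5^k$ isolated vertices lie within distance $2r$ of a given point. So
by the Mecke formula $5^{-k}I\le\Gamma\le I$, where, with $B_x$ denoting the
closed ball of radius $r$ around $x$,
\[
I:=\iint_{|x-y|>r}\big(1\wedge\lambda(B_x\cap B_y)\big)
e^{-\lambda(B_x\cup B_y)}\,\lambda(dx)\lambda(dy).
\]

In general the truncation in $\Gamma$ is essential, and we need a way to
exploit it. Let $\cQ_x$ be a Poisson process with mean measure
$(1-\phi(x,z))\lambda(dz)$, representing the points not adjacent to $x$, and set
\[
T_x:=\sum_{z\in\cQ_x}\log\frac1{1-\phi(x,z)} .
\]
This is a compound Poisson variable. Its mean is the entropy-type integral
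$\int\phi(x,z)g(\phi(x,z))\lambda(dz)$, where
\begin{equation}\label{eq:g}
g(p):=\frac{1-p}{p}\log\frac1{1-p}=1-\sum_{i\ge1}\frac{p^i}{i(i+1)} .
\end{equation}

\begin{theo}\label{th:ent}
Assume \eqref{eq:mean}. In each model choose a measurable set $A\subset\BX$, in
such a way that $\rho(\BX\setminus A)\to0$, and put
$M_\eta(x):=\lambda(\{y\in A:c(x,y)>\eta\})$. Suppose that for every $\eta>0$,
\begin{equation}\label{eq:ent}
M_\eta(X)\,(1+d(X))^j\,e^{-T_X}\toP0 .
\end{equation}
Then $\Gamma\to0$.
\end{theo}

For example, suppose $s\to\infty$ and $\pmax=o(1/\log s)$. Then $\Delta\to0$, and
with $A=\{d\le3\log s\}$ the function $M_\eta$ eventually vanishes. So
$D_{\le j}\tod Z_\alpha$, for both Poisson and binomial samples. For $j=0$ this
is contained in \cite[Theorem 2.2]{Pen}, except that the binomial case there
requires $\pmax=o(s^{-1/2})$.

The next theorem solves the extremal problem behind \eqref{eq:pen}.

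\begin{theo}\label{th:range}
Let $\alpha\in(0,\infty)$. Let $p\in(0,1)$ and $a\le b$ be sequences with
$a\to\infty$, and set
\[
L:=\log\frac1{1-p},\qquad\nu:=\frac{(1-p)a}{p},\qquad
\Lambda:=\frac{\nu L-\log(a^jb/p)}{1+L\sqrt\nu}.
\]
(a) Suppose that
\begin{equation}\label{eq:range}
\max\Big\{\Lambda,\ \frac1{p\log b}\Big\}\to\infty .
\end{equation}
Then every sequence of models satisfying \eqref{eq:mean}, $\phi\le p$ and
$a\le d\le b$ has $d_{TV}(\Xi,\Pi)\to0$, $D_j\tod Z_\alpha$ and
$D_{\le j-1}\toP0$.

\noindent(b) Suppose that \eqref{eq:range} fails. Then along some subsequence
there are models on $[0,1]$ satisfying \eqref{eq:mean}, $\phi\le p$ and
$a\le d\le b$, for which $D_j$ does not converge in distribution to $Z_\alpha$.
\end{theo}

\begin{coro}\label{co:sharp}
Assume \eqref{eq:mean} and $s\to\infty$. Then $d_{TV}(\Xi,\Pi)\to0$,
$D_j\tod Z_\alpha$ and $D_{\le j-1}\toP0$ in each of the following cases.
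\begin{itemize}
\item[(a)] The models are $\eps$-homogeneous for some fixed $\eps>0$, and
$(1-\pmax)\log s\to\infty$.
\item[(b)] $\phi\le p$ for some fixed $p\in(0,1)$, and $a\le d\le b$, where
$a\to\infty$ and
\begin{equation}\label{eq:hub}
(g(p)a-\log b)/\sqrt a\to\infty .
\end{equation}
\end{itemize}
Both conditions are optimal. If $p=p(s)\in(0,1]$ satisfies
$\liminf(1-p)\log s<\infty$, then along a subsequence there are models satisfying
\eqref{eq:mean}, with $\phi\le p$ and $d$ constant, for which $D_j$ does not
converge to $Z_\alpha$. Likewise, if $a\le b$ and $a\to\infty$ but \eqref{eq:hub}
fails, then along a subsequence there are models satisfying all the other
hypotheses of (b) for which $D_j$ does not converge to $Z_\alpha$.
\end{coro}

Thus when $\phi\le1/2$, the restriction $b\le a/\eps$ in \eqref{eq:pen} may be
replaced by $b\le2^{a-\omega\sqrt a}$ for any $\omega\to\infty$, but not for
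bounded $\omega$. Note that $g(p)>1-p$. If $j=0$, $p$ is fixed and $b=e^{\gamma a}$
with $1-p<\gamma<g(p)$, then $D_0$ has a Poisson limit even though its variance
can tend to infinity; see the end of Section \ref{s:range}. In this range the
method of moments fails for $D_0$, and so does a direct application of the
coupling bounds in \cite{BB,BSY,Pen}, since these also control the variance.

Theorem \ref{th:ent} can also be used when $\phi$ is close to 1 and the degrees
have heavy tails. In the \emph{scale-free random connection model}, $\BX$ is the
product of the $k$-dimensional unit torus and $[1,\infty)$. The position is
uniform, the weight $W$ is independent of it with $\Pr[W>w]=w^{-\beta}$, and
\[
\phi((u,w),(u',w'))=1-\exp\big(-ww'(r/|u-u'|)^\gamma\big),
\]
where $|u-u'|$ is the distance in the torus.

\begin{coro}\label{co:sf}
Fix $\gamma>k$ and $\beta>k/\gamma$. In the scale-free random connection model,
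let $s\to\infty$ and choose $r=r(s)$ so that \eqref{eq:mean} holds. Then
$d_{TV}(\Xi,\Pi)\to0$ and $D_j\tod Z_\alpha$.
\end{coro}

This covers all parameters for which the corresponding model in $\R^k$ has
finite degrees. Iyer and Jhawar \cite{IJ} proved the Poisson limit for $D_j$
under the additional conditions $\beta>1$ and
$\gamma\beta>\max\{2k,(j+1)k,(2j+3)(\gamma-k)\}$ (Theorem 3.2 of the arXiv version).

Our last result concerns the case where the mean diverges.

\begin{theo}\label{th:clt}
Suppose $\E D_j\to\infty$, and put $a:=\inf d$ and $b:=\sup d$. Suppose either
that (i) $b\to0$, or that (ii) $a\to\infty$ and $\log b=o((1-\pmax)a)$. Then
\begin{equation}\label{eq:clt}
(D_j-\E D_j)/\sqrt{\Var D_j}\tod\cN ,
\end{equation}
and in case (ii) also $\Var D_j\sim\E D_j$. In particular, \eqref{eq:clt} holds
whenever \eqref{eq:pen} holds, $\E D_j\to\infty$ and $\E D_j=o(s)$.
\end{theo}

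Case (ii) contains the normal limit in \cite[Theorem 2.1]{Pen}. The last
assertion was conjectured in \cite[Section 2]{Pen} and proved there for $j=0$.
In case (i) the variance cannot in general be replaced by the mean: our proof
shows that $\Var D_1\sim2\E D_1$.

We mention two other related papers. Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e
\cite{GKP} consider samples from a fixed graphon, in a regime where the low
vertices have bounded expected degree. They obtain joint Poisson limits for the
degree counts under a sufficient condition on the codegree kernel, which is the
closest precedent we know for the condition $\Gamma\to0$. Hirsch, Jahnel, Jhawar
and Juh\'asz \cite{HJJJ} prove Poisson process limits for weighted random
connection models with arbitrarily small weights. They observe an infinite graph
through a window, a setting which we do not treat.

Two limitations should be noted. Condition \eqref{eq:range} is necessary for a
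whole class of models to have Poisson limits, but neither it nor \eqref{eq:ent}
is necessary for an individual sequence; for that one needs Theorem
\ref{th:iff}, and we have no closed formula for $\Gamma$ in general. Also, we do
not claim that the conditions of Theorem \ref{th:clt} are sharp.

\section{Two general approximation lemmas}\label{s:general}

The first lemma is a variant of the bounds of Barbour and Brown \cite{BB} and
Bobrowski, Schulte and Yogeshwaran \cite[Theorem 3.1]{BSY}, and the proof is
their semigroup argument. We need the probability of a discrepancy in place of
its expected size.

\begin{lemm}\label{le:tv}
Let $\Xi$ be a point process with finite mean measure $\rho$, and let $\Pi$ be a
Poisson process with mean measure $\rho$. Let $\Xi^x$ be reduced Palm versions of
$\Xi$, so that for measurable $F\ge0$,
\[
\E\sum_{x\in\Xi}F(x,\Xi-\delta_x)=\int\E F(x,\Xi^x)\,\rho(dx).
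\]
If $w$ is measurable and $d_{TV}(\Xi,\Xi^x)\le w(x)$ for all $x$, then
$d_{TV}(\Xi,\Pi)\le2\int w\,d\rho$.
\end{lemm}

\begin{proof}
Let $f$ be the indicator of a measurable set of configurations, and put
$\nabla_xf(\xi):=f(\xi+\delta_x)-f(\xi)\in[-1,1]$. Let $t\circ\xi$ be obtained by
keeping each point of $\xi$ independently with probability $t$, and let $\Pi_u$ be
an independent Poisson process with mean measure $u\rho$. Set
$H(t,u):=\E f(t\circ\Xi+\Pi_u)$. Given $\Xi$ and $\Pi_u$, the expectation is a
polynomial in $t$ whose derivative is bounded by $|\Xi|$, and differentiating it
gives
\[
\partial_tH=\E\sum_{x\in\Xi}\nabla_xf(t\circ(\Xi-\delta_x)+\Pi_u)
=\int\E\nabla_xf(t\circ\Xi^x+\Pi_u)\,\rho(dx).
\]
Differentiating the series
$\E f(\xi+\Pi_u)=e^{-u\rho(\BX)}\sum_n\frac{u^n}{n!}
\int f(\xi+\delta_{x_1}+\dots+\delta_{x_n})\,d\rho^n$ gives
\[
\partial_uH=\int\E\nabla_xf(t\circ\Xi+\Pi_u)\,\rho(dx).
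\]
Both derivatives are continuous, and they differ by at most $2\int w\,d\rho$.
Now integrate the derivative of $H(t,1-t)$ over $0\le t\le1$.
\end{proof}

The second lemma combines size biasing with the differential equation for the
characteristic function used by Tikhomirov \cite{Tik}.

\begin{lemm}\label{le:clt}
Consider a sequence of triples $(U,J,V)$ of nonnegative random variables, with
$\beta:=\E U>0$ and $\E U^2<\infty$. Suppose that $\E[Uf(U)]=\beta\,\E f(J+V)$ for
all bounded measurable $f$, that $J\ge1$ is independent of $U$, that
$\E J^2=O(1)$, and that $\E|V-U|\to0$. Then $\Var U\sim\beta\,\E J$. If also
$\beta\to\infty$, then $(U-\beta)/\sqrt{\Var U}\tod\cN$.
\end{lemm}

\begin{proof}
We have $\E U^2=\beta\,\E[J+V]=\beta(\E J+\beta+o(1))$, which gives the first
claim. Put $\sigma^2:=\beta\,\E J\ge\beta$ and $\psi(t):=\E e^{it(U-\beta)/\sigma}$.
Then
\begin{align*}
\psi'(t)&=\frac{i\beta}\sigma\big(\E e^{it(J+V-\beta)/\sigma}-\psi(t)\big)
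=\frac{i\beta}\sigma\big(\E e^{itJ/\sigma}-1\big)\psi(t)+O(|t|\,\E|V-U|)\\
&=-t\psi(t)+O\big(t^2\sigma^{-1}\E J^2+|t|\,\E|V-U|\big).
\end{align*}
If $\beta\to\infty$, the derivative of $e^{t^2/2}\psi(t)$ therefore tends to zero
locally uniformly, and so $\psi(t)\to e^{-t^2/2}$.
\end{proof}

\section{Construction of a monotone coupling}\label{s:coupling}

We shall often use the facts that $q$ is decreasing and that, for $0\le u\le t$,
\begin{equation}\label{eq:q}
e^{-t}\le q(t)\le\min\{2^je^{-t/2},\,(1+t)^je^{-t}\},\qquad
q(t-u)\le e^uq(t).
\end{equation}

The following construction adapts the coupling in \cite[Section 5]{Pen}. By
conditioning on the degree being at most $j$, rather than exactly $j$, we arrange
that points are only ever deleted. This gives a lower bound as well as an upper
bound, much as for positively related indicators \cite{BHJ}.

Fix $x\in\BX$. Take the following independent objects: the process $\cQ_x$; points
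$Y_1,Y_2,\dots$ with law $\phi(x,z)\lambda(dz)/d(x)$ (with any law if $d(x)=0$); a
Poisson variable $R$ with mean $d(x)$; and a variable $R''$ having the law of $R$
given $R\le j$. Put $R':=R$ if $R\le j$, and $R':=R''$ otherwise. Then $R'$ has the
same law as $R''$, and is independent of $R\1\{R>j\}$. Also
\begin{equation}\label{eq:R}
(R-j)_+\le R-R'\le R\1\{R>j\}.
\end{equation}
Place edges on $\cQ_x\cup\{Y_1,Y_2,\dots\}$ independently according to $\phi$. Let
$G$ be the graph induced on $\cQ_x\cup\{Y_1,\dots,Y_R\}$. Form $G^x$ from $G$ by
deleting the vertices $Y_i$ with $R'<i\le R$, and adding a vertex $x$ joined to
$Y_1,\dots,Y_{R'}$.

By the thinning theorem \cite[Chapter 5]{LP}, $G$ has the law of $G(\Po_s,\phi)$,
and $G^x$ has the law of $G(\Po_s\cup\{x\},\phi)$ given that $x$ is low. Let $\Xi$
be the set of low vertices of $G$, and $\Xi^x$ the set of low vertices of $G^x$
other than $x$. The Mecke formula gives, for measurable $F\ge0$,
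\begin{equation}\label{eq:palm}
\E\sum_{x\in\Xi}F(x,G)=\int\E F(x,G^x)\,\rho(dx),
\end{equation}
so the $\Xi^x$ are reduced Palm versions of $\Xi$. Define
\[
m(x):=\int\phi(x,y)\,\rho(dy),\qquad S_x:=\sum_{y\in\Xi^x}c(x,y),\qquad
c_x^*:=\max_{y\in\Xi^x}c(x,y),
\]
with $c^*_x:=0$ if $\Xi^x$ is empty. Then
\begin{equation}\label{eq:DG}
\Delta=\int m\,d\rho,\qquad\Gamma=\int\E[1\wedge S_x]\,\rho(dx).
\end{equation}

\begin{lemm}\label{le:coup}
Let $h(t):=\Pr[Z_t\ge2j+1]$. For every $x\in\BX$,
\[
\E|\Xi\setminus\Xi^x|\le m(x),\qquad
\E\big[|\Xi^x\setminus\Xi|\bigm|G^x\big]\le S_x,\qquad
\Pr[\Xi^x\not\subset\Xi\mid G^x]\ge h(c_x^*).
\]
\end{lemm}

\begin{proof}
We may assume $d(x)>0$. A vertex of $\cQ_x$ that is low in $G$ is also low in
$G^x$. Hence $\Xi\setminus\Xi^x$ consists of low vertices of $G$ among
$Y_1,\dots,Y_R$. By the Mecke formula the mean number of these is $m(x)$.

Now let $y\ne x$ be a vertex of $G^x$. Given $G^x$ and $R$, the number $K_y$ of
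deleted vertices adjacent to $y$ in $G$ has the $\Bin(R-R',\theta)$ distribution,
where $\theta:=c(x,y)/d(x)$. Both bounds in \eqref{eq:R} are independent of $G^x$.
The upper bound gives $\E[K_y\mid G^x]\le c(x,y)$. Since every
$y\in\Xi^x\setminus\Xi$ has $K_y\ge1$, the second inequality follows.

The lower bound shows that, given $G^x$, the variable $K_y+j$ stochastically
dominates a $\Bin(R,\theta)$ variable with $R$ Poisson of mean $d(x)$, that is,
$Z_{c(x,y)}$. If $K_y\ge j+1$ then $y\notin\Xi$. Choosing $y\in\Xi^x$ to maximise
$c(x,y)$ gives the third inequality.
\end{proof}

Finally, let $q_2(x,y)$ be the probability that both $x$ and $y$ are low in
$G(\Po_s\cup\{x,y\},\phi)$. The points of $\Po_s$ adjacent to $x$, and those adjacent
to $y$ but not to $x$, form independent Poisson processes. Therefore
\begin{equation}\label{eq:pair}
q_2(x,y)\le q(d(x))\,q(d(y)-c(x,y))\le e^{c(x,y)}q(d(x))\,q(d(y)).
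\end{equation}

\section{Proof of Theorem \ref{th:iff}}\label{s:iff}

By Lemma \ref{le:coup}, $\Pr[\Xi\ne\Xi^x]\le m(x)+\E[1\wedge S_x]$. Lemma \ref{le:tv}
and \eqref{eq:DG} then give $d_{TV}(\Xi,\Pi)\le2(\Delta+\Gamma)$. This also proves
the `if' statements in (a) and (b).

\medskip\noindent\emph{Necessity in (b).}
Suppose $\Delta\to0$ and $D_{\le j}\tod Z_\alpha$. Perform the coupling at the random
point $X$, and put $U:=|\Xi|$ and $V:=|\Xi^X|$. By \eqref{eq:palm},
\[
\Pr[V=i]=(i+1)\Pr[U=i+1]/|\rho|\to\Pr[Z_\alpha=i].
\]
Also $\Pr[V<U]\le\Pr[\Xi\not\subset\Xi^X]\le\Delta/|\rho|\to0$. Hence for each $i$,
\[
\Pr[U\le i<V]=\Pr[U\le i]-\Pr[V\le i]+\Pr[V\le i<U]\to0 .
\]
Since $U$ is tight, $\Pr[U<V]\to0$. It follows that
\[
\E h(c_X^*)\le\Pr[\Xi^X\not\subset\Xi]\le\Pr[U<V]+\Pr[\Xi\not\subset\Xi^X]\to0,
\]
so $c_X^*\toP0$. As $S_X\le Vc_X^*$ and $V$ is tight, $S_X\toP0$. Thus $\Gamma\to0$
by \eqref{eq:DG}.

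\medskip\noindent\emph{Proof of (c).}
For every $K>0$ we claim that
\begin{equation}\label{eq:Dsplit}
\Delta\le2\int_{\{d\le K\}}m\,d\rho+2|\rho|\sup_{t\ge K}tq(t).
\end{equation}
The first term accounts for the pairs with $d(x)\le K$ or $d(y)\le K$. For the other
pairs we may assume by symmetry that $d(y)\ge d(x)$, and the integral of
$\phi(x,y)q(d(y))\lambda(dy)$ over such $y$ is at most $d(x)q(d(x))$. This proves
\eqref{eq:Dsplit}.

Since $m\le|\rho|$, we deduce that $\Delta\to0$ if $d(X)\toP\infty$. Moreover
$\Pr[Z_t\le j-1]\le(j/t)q(t)$, so that
\begin{equation}\label{eq:lower}
\E D_{\le j-1}\le\int\big(1\wedge(j/d)\big)\,d\rho ,
\end{equation}
which also tends to zero. The last assertion of (c) now follows from (b).

\medskip\noindent\emph{Necessity in (a).}
Suppose $d_{TV}(\Xi,\Pi)\to0$. By (b), it is enough to prove $\Delta\to0$. Fix $K>0$,
choose $\ell$ with $2^je^{-\ell/2}\le q(K)/2$, and let $\cE_x$ be the set of
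configurations $\xi$ with $\sum_{y\in\xi}\phi(x,y)\ge\ell$.

Add a vertex at $x$ to $G(\Po_s,\phi)$. Suppose that it is low, and that the other
low vertices of the enlarged graph form a configuration in $\cE_x$. Those vertices
were low before $x$ was added, so $\Xi\in\cE_x$; also $x$ has at most $j$ neighbours
in $\Xi$. Given $\Xi$, the latter event has probability at most
$2^j\prod_{y\in\Xi}(1-\phi(x,y)/2)$, by Markov's inequality. Hence
$q(d(x))\Pr[\Xi^x\in\cE_x]\le2^je^{-\ell/2}\,\Pr[\Xi\in\cE_x]$, and so
\begin{equation}\label{eq:half}
\Pr[\Xi^x\in\cE_x]\le\tfrac12\Pr[\Xi\in\cE_x]\qquad\text{whenever }d(x)\le K.
\end{equation}
The functional
$F(\xi):=\sum_{x\in\xi}\1\{d(x)\le K,\ \xi-\delta_x\in\cE_x\}$ is bounded by $|\xi|$.
The variables $|\Xi|$ and $|\Pi|$ are uniformly integrable, because they converge
in law to $Z_\alpha$ and their means converge to $\alpha$. Hence
$\E F(\Xi)-\E F(\Pi)\to0$. Writing
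$I:=\E F(\Pi)=\int_{\{d\le K\}}\Pr[\Pi\in\cE_x]\rho(dx)$, we obtain from
\eqref{eq:half} that
\[
I+o(1)=\int_{\{d\le K\}}\Pr[\Xi^x\in\cE_x]\,\rho(dx)
\le\frac12\int_{\{d\le K\}}\Pr[\Xi\in\cE_x]\,\rho(dx)=\frac I2+o(1).
\]
Thus $I\to0$.

Fix $\eta>0$. Eventually $|\rho|\le2\alpha$, and then $m(x)\ge\eta$ implies that
$\{y:\phi(x,y)\ge\eta/(4\alpha)\}$ has $\rho$-measure at least $\eta/2$. For such $x$
we have $\Pr[\Pi\in\cE_x]\ge\Pr[Z_{\eta/2}\ge4\alpha\ell/\eta]$, which is a positive
constant. Therefore $\rho(\{d\le K,\,m\ge\eta\})\to0$. Since $m\le|\rho|$ and $\eta$
is arbitrary, $\int_{\{d\le K\}}m\,d\rho\to0$. Letting $K\to\infty$ in
\eqref{eq:Dsplit} gives $\Delta\to0$.

\medskip\noindent\emph{Proof of (d).}
We use the sandwich argument of \cite[Section 5]{Pen}. Build one graph on an
infinite independent sample from $\mu$, and let each $\cX_n$ and $\Po_t$ be an
initial segment of the sample, the sizes $|\Po_t|$ forming an independent unit
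rate Poisson counting process. Put $\theta:=s^{-1/4}$ and
$\Po_\pm:=\Po_{(1\pm\theta)s}$. By Chebyshev's inequality, with probability tending
to 1 both $\Po_s$ and $\cX_{\lfloor s\rfloor}$ lie between $\Po_-$ and $\Po_+$.

Call a vertex of $\Po_+$ \emph{exceptional} if it has at most $j$ neighbours in
$\Po_-$, and it either lies in or has a neighbour in $\Po_+\setminus\Po_-$. If there
is no such vertex, then all vertex sets between $\Po_-$ and $\Po_+$ give the same low
vertices with the same degrees. The mean number of exceptional vertices is at most
\[
2\theta\int(1+d)\,q((1-\theta)d)\,d\lambda .
\]
By \eqref{eq:q}, the set $\{d\le5\log s\}$ contributes at most
$2\theta(1+5\log s)e^{5\theta\log s}|\rho|$, which tends to zero. On its complement
the integrand is $o(1/s)$ uniformly. This completes the proof. \qed

\section{Proof of Theorem \ref{th:ent} and Corollary \ref{co:sf}}\label{s:ent}

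The idea is to discard those low vertices which, given the positions of all the
points, were unusually likely to be low. Truncating a second moment in this way is
a familiar device in the theory of multiplicative chaos; see for example \cite{Ber}.

\begin{proof}[Proof of Theorem \ref{th:ent}]
Let $\pi(x,\xi)$ be the probability that a vertex at $x$ has at most $j$ neighbours
in the configuration $\xi$. It decreases when points are added to $\xi$. Put
\[
\Sigma_x:=\sum_{z\in\cQ_x}\frac{\phi(x,z)}{1-\phi(x,z)},
\]
so that $\E\Sigma_x\le d(x)$. Summing over the possible sets of neighbours gives
$\pi(x,\cQ_x)\le e^{-T_x}(1+\Sigma_x)^j$. Since $(1+\Sigma_X)/(1+d(X))$ is tight,
\eqref{eq:ent} implies that
\begin{equation}\label{eq:Mpi}
M_\eta(X)\,\pi(X,\cQ_X)\toP0 .
\end{equation}

Fix $\eta,\delta>0$. Call a low vertex $x$ \emph{good} if $x\in A$ and
$M_\eta(x)\pi(x,\xi)\le\delta$, where $\xi$ consists of all the other vertices. Let
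$N_g$ be the number of good vertices, and $N_b$ the number of other low vertices.
The vertex set of $G^x$ contains $\cQ_x$, so by \eqref{eq:palm} and \eqref{eq:Mpi},
\[
\E N_b\le\rho(\BX\setminus A)+|\rho|\,\Pr[M_\eta(X)\pi(X,\cQ_X)>\delta]\to0 .
\]

Let $N_2$ be the number of ordered pairs $(x,y)$ of distinct good vertices with
$c(x,y)>\eta$. To estimate its mean, take $x,y\in A$ with
$M_\eta(y)\ge M_\eta(x)>0$, and consider $G(\Po_s\cup\{x,y\},\phi)$. Given $\Po_s$,
the event that $x$ has at most $j$ neighbours in $\Po_s$ and the event that $y$ is
low depend on disjoint sets of edges. So the probability that both vertices are
good is at most
\[
\E\Big[\pi(x,\Po_s)\,\pi(y,\Po_s\cup\{x\})\,
\1\{M_\eta(y)\pi(y,\Po_s\cup\{x\})\le\delta\}\Big]
\le\frac{\delta\,q(d(x))}{M_\eta(x)} .
\]
For given $x$, the set of $y\in A$ with $c(x,y)>\eta$ has $\lambda$-measure
$M_\eta(x)$; in particular, points $x$ with $M_\eta(x)=0$ contribute nothing. By the
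Mecke formula and symmetry, $\E N_2\le2\delta|\rho|$.

By \eqref{eq:pair}, the mean number of ordered pairs of low vertices with
$c(x,y)\le\eta$ is at most $e^\eta|\rho|^2$. Consequently
$\E N_g^2\le(1+2\delta)|\rho|+e^\eta|\rho|^2$, which is bounded. The Cauchy--Schwarz
inequality now gives
\[
\E[D_{\le j}\1\{N_b>0\}]\le\E N_b+(\E N_g^2\;\E N_b)^{1/2}\to0 .
\]
On the event $\{N_b=0\}$, the sum defining $\Gamma$ is at most $N_2$ plus $\eta$
times the number of ordered pairs of low vertices with $c(x,y)\le\eta$. Thus
$\limsup\Gamma\le2\delta\alpha+\eta e^\eta\alpha^2$. Now let $\delta,\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sf}]
Put $t:=sr^k$, and let $C,C'$ denote positive constants. For $x=(u,w)$,
\[
C^{-1}\min(tw^{k/\gamma},s)\le d(x)\le Ctw^{k/\gamma}.
\]
The lower bound comes from positions within distance $rw^{1/\gamma}$ of $u$. The
upper bound comes from integrating over $\R^k$, using $\gamma>k$ and
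$\E W^{k/\gamma}<\infty$. Hence
\[
s\,\Pr[W\le2]\,q(C't)\le|\rho|\le s\,q(C^{-1}\min(t,s)),
\]
and by \eqref{eq:mean} and \eqref{eq:q} we have $t=\Theta(\log s)$. In particular
$r\to0$ and $\inf d\to\infty$. If $w_0$ is a sufficiently large constant and
$A:=\{(u,w):w\le w_0\}$, then $\rho(\BX\setminus A)\to0$, and $d=O(\log s)$ on $A$.

Let $x\in A$. The states $z$ with weight at most 2 and position at distance between
$r$ and $2r$ from that of $x$ form a set of $\lambda$-measure $\Theta(\log s)$. On
this set $\phi(x,z)$ is bounded away from 0 and 1. Therefore
$T_x\ge C^{-1}\log s$ with probability tending to 1, uniformly over $x\in A$.

Choose $\theta$ with $k/\gamma<\theta<1\wedge\beta$. Since $1-e^{-v}\le v^\theta$ for
$v\ge0$, the integral of $\phi(x,z)\lambda(dz)$ over the $z$ at distance more than
$\ell r$ from $x\in A$ is at most $Ct\ell^{k-\gamma\theta}$. If $x,y\in A$ are at
distance more than $2\ell r$, then every $z$ is at distance more than $\ell r$ from
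one of them, so $c(x,y)\le2Ct\ell^{k-\gamma\theta}$. This tends to zero when $\ell$
is a sufficiently large power of $\log s$. Hence $M_\eta\le(\log s)^{C'}$ on $A$ for
large $s$, and \eqref{eq:ent} holds. Apply Theorems \ref{th:ent} and \ref{th:iff}.
\end{proof}

\section{Proof of Theorem \ref{th:range} and Corollary \ref{co:sharp}}\label{s:range}

Since $\inf d\ge a\to\infty$, Theorem \ref{th:iff} reduces both parts of Theorem
\ref{th:range} to deciding whether $\Gamma\to0$.

\begin{proof}[Proof of Theorem \ref{th:range} (a)]
We check \eqref{eq:ent} with $A=\BX$. Fix $\eta>0$. Since $c(x,y)\le p\,d(x)$, we
have $M_\eta(x)=0$ unless $d(x)>\eta/p$. Also
\begin{equation}\label{eq:intc}
\int c(x,y)\,\lambda(dy)=\int\phi(x,z)d(z)\,\lambda(dz)\le b\,d(x),
\end{equation}
so $M_\eta(x)\le b\,d(x)/\eta$.

Write $u_t:=(1-p)t/p$, so that $u_a=\nu$ and $Lu_t=g(p)t$. By \eqref{eq:g} the
function $g$ is decreasing, and hence $v:=\E T_x/L\ge u_{d(x)}$. Each summand of
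$T_x$ is at most $L$, so $\Var T_x\le L\,\E T_x=L^2v$. Fix $K>0$. The function
$v\mapsto v-K\sqrt v$ is increasing for $v\ge K^2$. Thus if $u_{d(x)}\ge K^2$,
Chebyshev's inequality shows that with probability at least $1-K^{-2}$,
\[
T_x\ge L\big(u_{d(x)}-K\sqrt{u_{d(x)}}\big).
\]
On this event, once $a\ge1$, we have
$M_\eta(x)(1+d(x))^je^{-T_x}\le2^j\eta^{-1}e^{-\Psi(d(x))}$, where
\[
\Psi(t):=L(u_t-K\sqrt{u_t})-\log b-(j+1)\log t .
\]
It therefore suffices to show, for each fixed $K$, that $u_t\to\infty$ and
$\Psi(t)\to\infty$ uniformly over $t\ge\max(a,\eta/p)$. By passing to subsequences
we may assume that one of the two terms in \eqref{eq:range} tends to infinity.

Suppose first that $p\log b\to0$. Then $p\to0$, so $g(p)\to1$ and $u_t\to\infty$
uniformly. Also $\log b\le t(p\log b)/\eta=o(t)$. Hence $\Psi(t)\sim t$ uniformly,
as required.

Suppose instead that $\Lambda\to\infty$. Once $a\ge1$ we have
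$\Lambda\le\min(\nu L,\sqrt\nu)$, so $\nu\to\infty$ and $\nu L\to\infty$. Eventually,
for all $t\ge a$,
\[
t\Psi'(t)=L\big(u_t-\tfrac K2\sqrt{u_t}\big)-(j+1)\ge\tfrac12\nu L-(j+1)>0,
\]
and so
\[
\Psi(t)\ge\Psi(a)=\Lambda(1+L\sqrt\nu)-KL\sqrt\nu-\log(pa).
\]
Finally $pa=\nu p^2e^L\le(L\sqrt\nu)^2e^L$, which gives
$\log(pa)\le3L\sqrt\nu$ when $\nu\ge1$. Thus
$\Psi(a)\ge(\Lambda-K-3)(1+L\sqrt\nu)\to\infty$.
\end{proof}

The counterexamples are built from bipartite pieces. Given $p\in(0,1]$, $a>0$ and
$M>0$, a \emph{block} is a pair of disjoint sets $B,B'\subset\BX$ with
$\lambda(B)=M$ and $\lambda(B')=a/p$, such that $\phi=p$ between $B$ and $B'$, and
$\phi=0$ for all other pairs involving a point of $B\cup B'$. Thus $d=a$ on $B$ and
$d=pM$ on $B'$.

\begin{lemm}\label{le:block}
Let $N$ be Poisson with mean $\nu=(1-p)a/p$, and let
$\pi_n:=\Pr[\Bin(n+j,p)\le j]$. For every $x$ in the set $B$ of a block,
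\[
\E[1\wedge S_x]\ge(1\wedge pa)\,\E\big[1-e^{-M\pi_N}\big].
\]
\end{lemm}

\begin{proof}
The number of vertices of $G^x$ in $B'$ is $N+R'$, where $N:=|\cQ_x\cap B'|$ has the
stated law and $R'\le j$. Given $N$ and $R'$, the number of points of $\Xi^x$ in $B$
is Poisson with mean at least $M\pi_N$. Each such point $y$ has $c(x,y)=pa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range} (b)]
There are constants $\eta,K>0$ and a subsequence along which $p\log b\ge\eta$ and
\begin{equation}\label{eq:fail}
\nu L-\log(a^jb/p)\le K(1+L\sqrt\nu).
\end{equation}
We may assume $pa\ge\eta$. Indeed, whenever $pa<\eta$ we can increase $a$ to
$\eta/p$. The new value satisfies $\nu L=g(p)a\le a\le\log b$, so \eqref{eq:fail} and
$a\le b$ remain true.

Put $M:=\min\{b/p,\ \alpha/(4q(a))\}$. Since $a/p\le a^2/\eta$, by \eqref{eq:q} we
eventually have $M\ge a/p$. So $a\le d\le b$ on a block with these parameters.
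Moreover $\rho(B')\le\rho(B)=Mq(a)\le\alpha/4$. Take as many disjoint blocks as
possible subject to their total $\rho$-measure being at most $\alpha/2$. This total
is then at least $\alpha/4$, and the union of the sets $B$ has $\rho$-measure at
least $\alpha/8$.

Add one further set $B_0$, with $\phi=a/\lambda(B_0)$ on $B_0\times B_0$, choosing
$\lambda(B_0)$ so that $|\rho|=\alpha$. Then $d=a$ on $B_0$, and eventually
$a/\lambda(B_0)\le2aq(a)/\alpha\le p$. Taking $s$ to be the total mass, we can realise
all these sets as intervals partitioning $[0,1]$, with $\mu$ Lebesgue measure.

By \eqref{eq:DG} and Lemma \ref{le:block}, $\Gamma$ is bounded away from zero provided
that, with probability bounded away from zero, $M\pi_N$ exceeds a positive constant.
We may assume that either $\nu$ is bounded or $\nu\to\infty$. In the first case it
suffices to note that $\Pr[N=0]=e^{-\nu}$, $\pi_0=1$ and $M\to\infty$.

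In the second case, by the central limit theorem the event
$\nu/2\le N\le\nu-(K+j)\sqrt\nu$ has probability bounded away from zero. On this event
$Np\ge a(1-p)/2$, so
\[
M\pi_N\ge M\binom{N+j}{j}p^j(1-p)^N\ge\frac{Ma^j}{2^jj!}\,e^{-L(N+j)}
\ge\frac{Ma^j}{2^jj!}\,e^{-\nu L+KL\sqrt\nu}.
\]
If $M=b/p$, the right side is at least $e^{-K}/(2^jj!)$ by \eqref{eq:fail}. Otherwise
$Ma^j\ge\alpha2^{-j-2}e^a$ by \eqref{eq:q}, and since $\nu L\le a$ the right side is
again bounded away from zero. Thus $\liminf\Gamma>0$, and Theorem \ref{th:iff} (c)
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sharp}]
For fixed $p$, the quantity $1/(p\log b)$ tends to zero, $\nu L=g(p)a$, and
$1+L\sqrt\nu=\Theta(\sqrt a)$. So \eqref{eq:range} is equivalent to \eqref{eq:hub}.
This proves (b) and its optimality.

For (a), take $a:=\inf d$, $b:=\sup d$ and $p:=\max(\pmax,1/2)$. From
$sq(b)\le|\rho|\le sq(a)$, \eqref{eq:q} and $a\ge\eps b$, both $a$ and $b$ are
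$\Theta(\log s)$. Hence $\nu\to\infty$. Since $a=\nu pe^L$ and $L\ge\log2$,
\[
\log(a^jb/p)=O(\log a)=O(\log\nu+L)=o(\nu L).
\]
Therefore $\Lambda\sim\nu L/(1+L\sqrt\nu)\to\infty$, and Theorem \ref{th:range} (a)
applies.

For the optimality of (a), pass to a subsequence along which $(1-p)\log s$ is
bounded. Define $t=\Theta(\log s)$ by $sq(t)=\alpha$, and put
$n:=\lfloor ps/(2t)\rfloor$. Divide $[0,1]$ into $2n$ equal intervals and pair them
into blocks, with $M=s/(2n)$ and $a=pM$. Then $d\equiv a=t+O(t^2/s)$, so
\eqref{eq:mean} holds by \eqref{eq:q}. Here $\nu$ is bounded, while $M\to\infty$ and
$pa\to\infty$. Lemma \ref{le:block}, applied with the event $\{N=0\}$, gives
$\liminf\Gamma>0$, and we conclude by Theorem \ref{th:iff} (c).
\end{proof}

It remains to justify the remark about variances made after Corollary
\ref{co:sharp}. Let $j=0$, fix $p$, and take $b=e^{\gamma a}$ with
$1-p<\gamma<g(p)$. Construct the model from blocks as in the proof of Theorem
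\ref{th:range} (b); eventually $M=b/p$. Then $D_0\tod Z_\alpha$ by Corollary
\ref{co:sharp} (b). However, $q_2(x,y)=e^{-2a+pa}$ for $x,y$ in the same set $B$, so
\[
\E[D_0(D_0-1)]\ge(\alpha/8)\,Me^{-(1-p)a}\to\infty .
\]

\section{Proof of Theorem \ref{th:clt}}\label{s:clt}

\emph{Case (i).} Choose $x$ with law $\Pr[Z_{d(x)}=j]\lambda(dx)/\E D_j$, and consider
$G(\Po_s\cup\{x\},\phi)$ conditioned on $x$ having degree $j$. By the Mecke formula,
the number of vertices of degree $j$ in this graph has the size-biased law of $D_j$.

Explore the component $\mathcal C$ of $x$ by revealing the neighbours of one vertex at
a time. The conditioning affects only the first step. By the thinning theorem, when
the neighbours of $y$ are revealed, the points still unseen form a Poisson process
whose mean measure has been multiplied by $1-\phi(y,\cdot)$. This has two consequences.
First, $|\mathcal C|-1$ is dominated by the total size of $j$ independent
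Galton--Watson trees with Poisson offspring of mean $b$. As $b\to0$, we have
$\E|\mathcal C|^2=O(1)$. Second, given $\mathcal C$, the rest of the graph can be
obtained from an independent copy $G$ of $G(\Po_s,\phi)$ by deleting each vertex $z$
independently with probability $1-\prod_{y\in\mathcal C}(1-\phi(y,z))$.

Let $U$, $J$ and $V$ be the numbers of vertices of degree $j$ in $G$, in $\mathcal C$,
and in $G$ after these deletions. Then $1\le J\le|\mathcal C|$, and $J$ is independent
of $U$. Only the deleted vertices and their neighbours contribute to $V-U$, so
\[
\E|V-U|\le\E\sum_{y\in\mathcal C}\int\phi(y,z)(1+d(z))\,\lambda(dz)
\le b(1+b)\,\E|\mathcal C|\to0 .
\]
Lemma \ref{le:clt} now gives \eqref{eq:clt}. When $j=1$, the component $\mathcal C$ is
a single edge with probability tending to 1, so $\E J\to2$ and
$\Var D_1\sim2\E D_1$.

\medskip\noindent\emph{Case (ii).} Take $U:=|\Xi|$, $V:=|\Xi^X|$ and $J:=1$, using the
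coupling of Section \ref{s:coupling}. By Lemma \ref{le:coup} and the Mecke formula,
\[
|\rho|\,\E|V-U|\le\Delta+\iint c(x,y)q_2(x,y)\,\lambda(dx)\lambda(dy).
\]
We have $\Delta\le|\rho|\,b\,q(a)$ and $d(y)-c(x,y)\ge(1-\pmax)a$. By \eqref{eq:pair},
\eqref{eq:intc} and \eqref{eq:q},
\[
\E|V-U|\le b\,q(a)+b^2q((1-\pmax)a)\to0 .
\]
Lemma \ref{le:clt} shows that $\Var D_{\le j}\sim\E D_{\le j}$ and that $D_{\le j}$ is
asymptotically normal. If $j\ge1$, the same argument with $j-1$ in place of $j$ gives
$\Var D_{\le j-1}\sim\E D_{\le j-1}$, and this is $o(\E D_{\le j})$ by
\eqref{eq:lower}. Since $D_j=D_{\le j}-D_{\le j-1}$, we obtain \eqref{eq:clt} and
$\Var D_j\sim\E D_j$.

\medskip
Finally, assume \eqref{eq:pen}, $\E D_j\to\infty$ and $\E D_j=o(s)$. We have
$\eps b\le d\le b$, and so
\[
\E D_j\ge s\,e^{-b}(\eps b)^j/j!\,.
\]
Hence $b$ has no limit point in $(0,\infty)$. Every subsequence therefore has a further
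subsequence along which $b\to0$ or $b\to\infty$. Along it, (i) or (ii) holds
respectively, and \eqref{eq:clt} follows. \qed

\end{document}
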